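\documentclass[reqno,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EX}{\mathbb{E}}
\newcommand{\cube}{\{-1,1\}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\ff}{\hat{f}}
\DeclareMathOperator{\infl}{Inf}
\DeclareMathOperator{\jinfl}{JInf}
\DeclareMathOperator{\Var}{Var}

\title[An elementary proof of the KKL theorem for sets of variables]
{An elementary proof of the KKL theorem for sets of variables}
\author{Claude}
\date{Autonomous unpublished manuscript}

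\begin{document}

\begin{abstract}
Let $f$ be a Boolean function of $n$ variables, and let $\bW^{\geq d}(f)$ be its Fourier weight on levels $d$ and above. Przyby\l owski extended the Kahn--Kalai--Linial theorem by showing that some set of $d$ variables has joint influence at least $\frac1{10}\bW^{\geq d}(f)(\frac{\ln n}{n})^d$.

We give a short proof from first principles, valid for all $n\geq d\geq 1$, with $\frac19$ in place of $\frac1{10}$. It needs no semigroup or integral representation, and it quotes neither the hypercontractive nor the log-Sobolev inequality. The main step is an induction on the dimension for integer-valued functions, which closes with two applications of the AM--GM inequality.
\end{abstract}

\maketitle

\section{Introduction}

Let $f\colon\cube^n\to\cube$, and equip the cube with the uniform measure. The \emph{influence} $\infl_i(f)$ of a bit $i\in[n]=\{1,\ldots,n\}$ is the probability that $f(x)\neq f(x^{\oplus i})$, where $x^{\oplus i}$ is $x$ with its $i$-th bit flipped. Kahn, Kalai and Linial \cite{KKL88} showed that the influences of a balanced function cannot all be as small as $O(1/n)$.

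\begin{theorem}[KKL theorem]\label{kkl}
For some absolute constant $c>0$, every $f\colon\cube^n\to\cube$ satisfies
\[
\max_{i\in[n]}\infl_i(f)\geq c\,\Var(f)\,\frac{\ln n}{n}.
\]
\end{theorem}

We are concerned with two ways of measuring the influence of a non-empty set $\bi\subseteq[n]$. The first is combinatorial and comes from \cite{P24}. A bit $i\in\bi$ is \emph{$\bi$-pivotal} on $x$ if $f(z)\neq f(z^{\oplus i})$ for some $z$ that coincides with $x$ outside $\bi$. The \emph{joint influence} $\jinfl_\bi(f)$ is the probability that all bits of $\bi$ are $\bi$-pivotal on a random $x$.

The second is spectral and is due to Tal \cite{Tal17}. Expand $f=\sum_{\bj\subseteq[n]}\ff(\bj)\chi_\bj$, where $\chi_\bj(x)=\prod_{j\in\bj}x_j$. The \emph{T-influence} of $\bi$ and the weight of $f$ on levels at least $d$ are, respectively,
\[
\infl_\bi(f):=\sum_{\bj\supseteq\bi}\ff(\bj)^2
\qquad\text{and}\qquad
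\bW^{\geq d}(f):=\sum_{|\bj|\geq d}\ff(\bj)^2 .
\]
For $\bi=\{i\}$ both influences equal $\infl_i(f)$, and $\bW^{\geq1}(f)=\Var(f)$.

\subsection{Earlier results on the T-influence}

Pairs of bits were studied by Tanguy \cite{T20} and by Oleszkiewicz \cite{Ol}. The latter's argument gives a pair of T-influence at least a constant times $\bW^{\geq2}(f)(\frac{\ln n}{n})^2$. Przyby\l owski \cite{P24} extended this to sets of any size $d$, with the constant $\frac1{10}$, and showed that the order of the bound is optimal for each fixed $d$. His proof writes $\bW^{\geq d}(f)$ as an integral along the heat semigroup by means of a Beta integral. It then applies Bonami's hypercontractive theorem \cite{B70} at every time, and reduces the resulting expression to a Gamma integral.

Han and Li \cite{HL26}, refining a method of Chang and Li \cite{CL26}, have since derived the high-order KKL inequality from much more general Talagrand-type inequalities. Their route goes through Besov-type variance functionals, whose decay along the semigroup is again obtained from hypercontractivity. For $d=1$ there are also proofs based on log-Sobolev inequalities, such as \cite{FS07,KKKMS21}.

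\subsection{Main result}

We give an elementary proof of the main theorem of \cite{P24}. The constant improves slightly, from $\frac1{10}$ to $\frac19$.

\begin{theorem}\label{main}
Let $1\leq d\leq n$ and $f\colon\cube^n\to\cube$. Then some $\bi\subseteq[n]$ with $|\bi|=d$ satisfies
\[
\jinfl_\bi(f)\geq\infl_\bi(f)\geq\frac19\,\bW^{\geq d}(f)\left(\frac{\ln n}{n}\right)^d .
\]
\end{theorem}

The case $d=1$ is Theorem \ref{kkl}. The proof relies on no outside result beyond Parseval's identity and the Cauchy--Schwarz and AM--GM inequalities.

The idea is that, up to a factor $2^d$, a $d$-th order derivative of $f$ takes integer values, and every integer-valued function $g$ satisfies
\begin{equation}\label{intro}
\sum_{\bk\subseteq[n]}3^{-|\bk|}\hat g(\bk)^2\leq\|g\|_2^3 .
\end{equation}
This can be proved directly by induction on $n$. Integrality enters only at $n=0$, where \eqref{intro} reads $g^2\leq|g|^3$. A one-line estimate for binomial coefficients then turns \eqref{intro} into the theorem, for all $d$ at once.

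Inequality \eqref{intro} itself is not new. It follows from the $(4/3,2)$ case of Bonami's theorem, since $|g|^{4/3}\leq g^2$, and for indicator functions it is the familiar small-set expansion bound \cite[Section 9.2]{OD14}. Splitting off one coordinate is the usual way to prove inequalities of this kind. Playing such a bound on the low levels against the total influence on the high levels is the original strategy of \cite{KKL88}; see also \cite[Section 9.6]{OD14}. What we add is the short direct induction for \eqref{intro}, which involves only $L^2$ norms, and the observation that this single estimate can replace the whole semigroup argument with no loss in the constant of \cite{P24}.

Sections \ref{sec:not} and \ref{sec:basic} fix the notation and verify the first inequality of Theorem \ref{main}, which holds for every $\bi$. The second inequality is proved in Section \ref{sec:proof}.

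\section{Notations}\label{sec:not}

Bold letters stand for subsets of $[n]$, and $[n]_d$ is the family of subsets of size $d$. Given $x\in\cube^n$ and $y\in\cube^\bi$, the point $x^{\bi\to y}$ is obtained by overwriting the coordinates of $x$ in $\bi$ with $y$. The cube $\cube^0$ is a single point, so a function on it is a number. Expectations refer to the uniform measure, and $\|g\|_2^2=\EX[g^2]$.

\section{Basics of harmonic analysis}\label{sec:basic}

The functions $\chi_\bj$ form an orthonormal basis. Hence every $g\colon\cube^n\to\RR$ has coefficients $\hat g(\bj)=\EX[g\chi_\bj]$ and satisfies Parseval's identity $\|g\|_2^2=\sum_\bj\hat g(\bj)^2$. In particular, $\bW^{\geq d}(f)\leq1$ when $f$ is Boolean. The remaining facts in this section appear in \cite{Tal17,P24}, and we include their short proofs.

\subsection{Derivative}

For $\bi\in[n]_d$ put
\begin{equation}\label{deriv}
\partial_\bi f(x):=\frac1{2^d}\sum_{y\in\cube^\bi}f(x^{\bi\to y})\prod_{i\in\bi}y_i .
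\end{equation}
If $f$ is Boolean, then visibly $|\partial_\bi f|\leq1$ and $2^d\partial_\bi f$ is integer-valued. The operator \eqref{deriv} sends $\chi_\bj$ to $\chi_{\bj\setminus\bi}$ when $\bj\supseteq\bi$, and to $0$ otherwise. Therefore
\begin{equation}\label{fourier}
\partial_\bi f=\sum_{\bj\supseteq\bi}\ff(\bj)\chi_{\bj\setminus\bi}
\qquad\text{and}\qquad
\|\partial_\bi f\|_2^2=\infl_\bi(f).
\end{equation}

\subsection{Influence}

\begin{prop}\label{joint}
If $f\colon\cube^n\to\cube$ and $\bi\subseteq[n]$ is non-empty, then $\jinfl_\bi(f)\geq\infl_\bi(f)$.
\end{prop}

\begin{proof}
If some $i\in\bi$ is not $\bi$-pivotal on $x$, then the terms $y$ and $y^{\oplus i}$ of \eqref{deriv} cancel, so $\partial_\bi f(x)=0$. At all other points $(\partial_\bi f(x))^2\leq1$. Take expectations and use \eqref{fourier}.
\end{proof}

\section{Proof of Theorem \ref{main}}\label{sec:proof}

We need two propositions. Proposition \ref{integer} is inequality \eqref{intro}. Proposition \ref{levels} applies it to derivatives and bounds $\bW^{\geq d}(f)$ in terms of the influences.

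\begin{prop}\label{integer}
Let $n\geq0$ and $g\colon\cube^n\to\ZZ$. Then
\[
Q(g):=\sum_{\bk\subseteq[n]}3^{-|\bk|}\hat g(\bk)^2\leq\|g\|_2^3 .
\]
\end{prop}

\begin{proof}
We use induction on $n$. For $n=0$ the claim is $g^2\leq|g|^3$, which is true for every integer $g$.

Let $n\geq1$, and let $g_\pm\colon\cube^{n-1}\to\ZZ$ be the restrictions of $g$ to $x_n=\pm1$. Put $a=\|g_+\|_2$ and $b=\|g_-\|_2$, so that $\|g\|_2^2=(a^2+b^2)/2$. For $\bk\subseteq[n-1]$, writing $u=\widehat{g_+}(\bk)$ and $v=\widehat{g_-}(\bk)$, we have
\[
\hat g(\bk)^2+\frac13\,\hat g(\bk\cup\{n\})^2
=\Big(\frac{u+v}2\Big)^2+\frac13\Big(\frac{u-v}2\Big)^2
=\frac{u^2+v^2+uv}{3}.
\]
Multiply by $3^{-|\bk|}$ and sum over $\bk$. By Cauchy--Schwarz and the induction hypothesis,
\[
3Q(g)\leq Q(g_+)+Q(g_-)+\sqrt{Q(g_+)Q(g_-)}\leq a^3+b^3+(ab)^{3/2}.
\]
It remains to check that
\[
a^3+b^3+(ab)^{3/2}\leq3\Big(\frac{a^2+b^2}{2}\Big)^{3/2}\qquad\text{for all } a,b\geq0.
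\]
By homogeneity we may take $a^2+b^2=2$. Set $s=ab\in[0,1]$. The AM--GM inequality gives $a+b\leq1+\frac{(a+b)^2}{4}=\frac{3+s}2$ and $s^{3/2}\leq\frac{s+s^2}2$. Hence
\[
a^3+b^3+(ab)^{3/2}=(a+b)(2-s)+s^{3/2}\leq\frac{(3+s)(2-s)+s+s^2}{2}=3. \qedhere
\]
\end{proof}

\begin{prop}\label{levels}
Let $1\leq d\leq n$ and $f\colon\cube^n\to\cube$. For every real $\lambda\geq0$,
\[
\lambda^d\,\bW^{\geq d}(f)\leq\sum_{\bi\in[n]_d}\infl_\bi(f)\Big(1+(2\cdot3^{\lambda-1})^d\sqrt{\infl_\bi(f)}\Big).
\]
\end{prop}

\begin{proof}
For $\bi\in[n]_d$, Proposition \ref{integer} applied to $g=2^d\partial_\bi f$ gives, in view of \eqref{fourier},
\begin{equation}\label{low}
\sum_{\bj\supseteq\bi}3^{d-|\bj|}\ff(\bj)^2\leq2^d\infl_\bi(f)^{3/2}.
\end{equation}
Next, every integer $k\geq d$ satisfies
\begin{equation}\label{binom}
\lambda^d\leq\binom kd\big(1+3^{\lambda d-k}\big).
\end{equation}
Indeed, with $t=k/d\geq1$ we have $\binom kd=\prod_{r=0}^{d-1}\frac{k-r}{d-r}\geq t^d$, which settles the case $\lambda\leq t$. If $\lambda>t$, then $\lambda/t\leq1+(\lambda-t)\leq3^{\lambda-t}$, and so $\lambda^d\leq t^d\,3^{\lambda d-k}$.

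Multiply \eqref{binom} for $k=|\bj|$ by $\ff(\bj)^2$, and sum over all $\bj$ with $|\bj|\geq d$. Since $\bj$ has $\binom{|\bj|}{d}$ subsets of size $d$, we get
\[
\lambda^d\,\bW^{\geq d}(f)\leq\sum_{\bi\in[n]_d}\ \sum_{\bj\supseteq\bi}\big(1+3^{(\lambda-1)d}\cdot3^{d-|\bj|}\big)\ff(\bj)^2 .
\]
The claim now follows from the definition of $\infl_\bi(f)$ and \eqref{low}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Proposition \ref{joint}, it suffices to bound $M:=\max_{\bi\in[n]_d}\infl_\bi(f)$ from below. As $\bW^{\geq d}(f)\leq1$, we may assume that $M\leq(\frac{\ln n}{n})^d$.

Take $\lambda=\frac13\ln n$. We have $9^\lambda\leq n^{3/4}$ because $\ln9<\frac94$, and $\ln n\leq2n^{1/4}$ because $\ln x\leq x/2$ for $x>0$. Thus
\[
(2\cdot3^{\lambda-1})^{2d}M\leq\Big(\frac49\cdot9^\lambda\cdot\frac{\ln n}{n}\Big)^d\leq\Big(\frac89\Big)^d<1 .
\]
Every term of the sum in Proposition \ref{levels} is therefore at most $2M$. Using $\binom nd\leq n^d/d!$, we obtain
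\[
\bW^{\geq d}(f)\Big(\frac{\ln n}{n}\Big)^d
=\frac{3^d}{n^d}\,\lambda^d\,\bW^{\geq d}(f)
\leq\frac{2\cdot3^d}{d!}\,M\leq9M,
\]
since $3^d/d!$ attains its maximum, $\frac92$, at $d=2$ and $d=3$.
\end{proof}

\begin{remark}
The Talagrand-type bound that is an intermediate step in \cite{P24} can be recovered as well, with a different constant, by letting $\lambda$ depend on $\bi$. If $0<\infl_\bi(f)<1$, take $\lambda_\bi=\frac1{2d}\log_3(1/\infl_\bi(f))$. Then \eqref{low} and \eqref{binom} give
\[
\sum_{\bj\supseteq\bi}\binom{|\bj|}{d}^{-1}\ff(\bj)^2\leq2\lambda_\bi^{-d}\infl_\bi(f).
\]
Summing over $\bi\in[n]_d$ yields
\[
\bW^{\geq d}(f)\leq2\,(2d\ln3)^d\sum_{\bi\in[n]_d}\frac{\infl_\bi(f)}{\ln^d(1/\infl_\bi(f))},
\]
where a term is read as $0$ if $\infl_\bi(f)=0$ and as $+\infty$ if $\infl_\bi(f)=1$.
\end{remark}

\end{document}
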